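\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fc}{{\mathfrak c}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fl}{{\mathfrak l}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\FP}{\mathrm{FP}}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Spec}{\mathrm{Spec}\,}
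\newcommand{\proof}{{\bf Proof\ \ }}
\newcommand{\qed}{\hfill $\Box$}

\title{Finite Presentations and Arithmeticity\\ of Twisted Current Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent {\bf Abstract.} We determine which twisted current algebras are finitely presented, and show that all of these are of homological type $\FP_\infty$. Conversely, over an algebraically closed field of characteristic zero, every finitely presented linear Lie algebra without nonzero abelian ideals is commensurable with a direct sum of twisted current algebras on affine curves.
\end{small}

\section{Introduction}

Finite presentations for Lie algebras of matrix-valued functions date from the late 1960s, when central extensions of loop algebras were recognized as Kac--Moody algebras \cite{kac}. Presentations were later obtained for the Onsager algebra \cite{davies} and the three-point loop algebra \cite{HT}, among others, by arguments tailored to each case. All of these are {\em twisted current algebras} $(\fg\ot S)^\Gamma$, where $\fg$ is a finite-dimensional simple Lie algebra, $S$ is the coordinate algebra of an affine variety, and $\Gamma$ is a finite group of automorphisms of $\fg\ot S$. The class also contains the current algebras of Krichever--Novikov type \cite{KN}, automorphic Lie algebras \cite{LM}, and multiloop algebras. Lau \cite{lau}, unifying \cite{NSS} and \cite{LP}, showed that their finite-dimensional simple modules are evaluation modules up to a character. In this paper, we answer two structural questions. Which twisted current algebras are finitely presented? And which finitely presented Lie algebras are twisted current algebras?

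The answer to the first question depends only on the generic fibres. When $\Spec S$ is irreducible and $\Gamma$ acts faithfully on it, $(\fg\ot S)^\Gamma$ is finitely presented if and only if $\dim S\le1$. It is then of {\em type $\FP_\infty$}: its trivial module has a resolution by finitely generated free modules. The curve may have any genus and any singularities, and the action may have fixed points. Theorem \ref{current} gives the criterion in general. In higher dimension, even passing to a central extension never produces an algebra of type $\FP_\infty$.

The answer to the second question is an arithmeticity theorem. Let $L$ be a finitely generated Lie algebra of matrices over an extension of the base field, and suppose that $L$ has no nonzero abelian ideal. We show in Theorem \ref{main} that $L$ is finitely presented if and only if it is of type $\FP_\infty$, if and only if it has at most linear growth, and if and only if it is commensurable with a direct sum
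$$(\fg_1\ot k[C_1])^{\Gamma_1}\oplus\cdots\oplus(\fg_s\ot k[C_s])^{\Gamma_s}.$$
Here the $C_i$ are smooth affine curves and the $\Gamma_i$ are groups of diagram automorphisms. No grading, centroid, or base variety is assumed. The curves are recovered from the traces of the adjoint representation. The same method gives a converse to the classification by evaluation modules: a finitely generated Lie algebra with infinitely many simple quotients of a given finite dimension has a quotient commensurable with a twisted current algebra on a curve (Corollary \ref{families}).

These statements should be compared with their counterparts for groups. Reductive $S$-arithmetic groups over number fields are of type $\FP_\infty$ \cite{BS}, while isotropic ones over function fields are not \cite{BKW}. Free Zariski dense subgroups rule out any converse for groups. For Lie algebras, finite presentability and type $\FP_n$ have been studied extensively near the solvable case \cite{BG,GK}. For current algebras, the closest results known to us are the homology theorem of Garland and Lepowsky \cite{GL}, Kassel's computation of the second homology \cite{kassel}, and the finiteness results for $\mathrm{Ext}^2$ in \cite{BDMN}. Parallel questions for vector fields are treated in \cite{FKK} and \cite{BI}. The enveloping algebras of loop algebras are not even coherent \cite{ST}, so type $\FP_\infty$ does not follow from a general finiteness property of these rings.

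The proofs have three parts. Section 2 places a linear Lie algebra between two lattices over its trace ring. This step uses the methods of Procesi and Razmyslov \cite{procesi,razmyslov}, and is modelled on the trace field arguments of Vinberg and Pink \cite{vinberg,pink}. In Section 3, the filtration by pole order, familiar from \cite{KN}, reduces the case of curves to ideals of finite codimension in the positive part of an affine algebra. Their homology is finitely generated over a finite-dimensional quotient and has only finitely many weights, which forces it to be finite dimensional. Section 4 treats higher dimensions. There we find infinitely many independent classes in $H^2$ which are nilpotent of bounded order. A central extension can kill these classes, but it then acquires infinite-dimensional homology in some odd degree.

We do not classify the linear Lie algebras of type $\FP_\infty$ with an arbitrary solvable radical. We do show that their centres are finite dimensional, and we settle the problem for $\fa\ot A$, with $\fa$ any finite-dimensional Lie algebra and $A$ any finitely generated commutative algebra.

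\section{Twisted current algebras and lattices}

In what follows, $k$ is an algebraically closed field of characteristic zero, and $\fg$ is a finite-dimensional simple Lie algebra over $k$. Its Killing form, extended bilinearly to any ring of scalars, is denoted by $\kappa$. Lie algebras, dimensions, and tensor products are over $k$ unless we say otherwise. An {\em affine algebra} is a finitely generated commutative unital $k$-algebra. For such an algebra $R$, the symbol $\dim R$ means Krull dimension. We write $H_n(L)$ and $H^n(L)$ for homology and cohomology with trivial coefficients $k$.

A module is of {\em type $\FP_\infty$} if it has a resolution by finitely generated free modules, and a Lie algebra $L$ is of type $\FP_\infty$ if the trivial $U(L)$-module is. In that case, $L$ is finitely generated and every $H_n(L)$ is finite dimensional. If $L$ is finitely presented, then $H_1(L)$ and $H_2(L)$ are finite dimensional. A finitely generated Lie algebra has {\em at most linear growth} if the commutators of length at most $n$ in its generators span a space of dimension $O(n)$. We will need the following standard facts.

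\begin{lemma}\label{standard}
Let $L$ be a Lie algebra.
\begin{enumerate}
\item[{\rm(a)}] If an ideal $I$ and the quotient $L/I$ are finitely presented and of type $\FP_\infty$, then so is $L$. Finite-dimensional Lie algebras have both properties.
\item[{\rm(b)}] If $L=\bigoplus_{n\ge1}L_n$ is graded and every $H_q(L)$ is finite dimensional, then $L$ is finitely presented and of type $\FP_\infty$.
\item[{\rm(c)}] Suppose that $0=F_{-1}\subseteq F_0\subseteq F_1\subseteq\cdots$ is an exhaustive filtration of $L$ with $[F_a,F_b]\subseteq F_{a+b}$ for $a,b\ge0$. If $\gr L$ is finitely presented and of type $\FP_\infty$, then so is $L$.
\end{enumerate}
\end{lemma}
\proof (a) Finite presentability is closed under extensions. The $L$-module $U(L/I)$ is induced from the trivial $I$-module, so it is of type $\FP_\infty$. Thus $k$ has a resolution by $L$-modules of type $\FP_\infty$, and is itself of this type. In finite dimension, use the Chevalley--Eilenberg resolution.

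(b) The $q$th term of the minimal graded free resolution of $k$ has rank $\dim H_q(L)$. A minimal homogeneous presentation has $\dim H_1(L)$ generators and $\dim H_2(L)$ relations.

(c) We have $\gr U(L)=U(\gr L)$ by the PBW theorem. Let $M$ be a module with an exhaustive nonnegative filtration, such that $\gr M$ is of type $\FP_\infty$. Lifting finitely many homogeneous generators gives a surjection $P\to M$ from a finitely generated filtered free module. Its kernel $M'$ satisfies $\gr M'=\ker(\gr P\to\gr M)$, and this is of type $\FP_\infty$ by Schanuel's lemma. Starting from $M=k$ and iterating gives the required resolution.

Now choose a finite homogeneous presentation of $\gr L$ and lift its generators to $L$. A relator $\rho$ of degree $n$ takes the same value in $L$ as some Lie polynomial $\rho'$ of degree less than $n$. Let $\widetilde L$ be defined by the relations $\rho=\rho'$. There are surjections $\gr L\to\gr\widetilde L\to\gr L$ whose composite is the identity, so $\widetilde L\cong L$.\qed

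\bigskip

Let $S$ be a reduced affine algebra, and let a finite group $\Gamma$ act on $\fg\ot S$ by $k$-Lie algebra automorphisms. By \cite[\S2]{lau}, this action is semilinear for an action of $\Gamma$ on $S$. The {\em twisted current algebra} $\cL=(\fg\ot S)^\Gamma$ is therefore a Lie algebra over $R=S^\Gamma$, finitely generated as an $R$-module. For a minimal prime $\fp$ of $R$, we call the localization $\cL_\fp$ a {\em generic fibre}. It is a finite-dimensional Lie algebra over the field $R_\fp$. Nonzerodivisors of $R$ remain nonzerodivisors in $S$, so $\cL$ embeds in the sum of its generic fibres. Over an algebraic closure of $R_\fp$, the algebra $\cL_\fp$ becomes the fixed point subalgebra of $\Gamma$ in a direct sum of copies of $\fg$. Hence $\cL_\fp$ is reductive, and the $R_\fp$-valued form $\kappa$ is nondegenerate on it.

We call $\cL=(\fg\ot k[C])^\Gamma$ {\em standard} if $C$ is a smooth irreducible affine curve, and $\Gamma$ is a group of diagram automorphisms of $\fg$ which also acts faithfully on $C$, the action on $\fg\ot k[C]$ being diagonal. Thus $|\Gamma|\le6$, and the unique generic fibre is $(\fg\ot k(C))^\Gamma$.

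Two subspaces of a vector space are {\em commensurate} if their intersection has finite codimension in both. Two Lie algebras are {\em commensurable} if they have isomorphic subalgebras of finite codimension. We say that $L$ is {\em arithmetic} if there are standard algebras $\cL_1,\ldots,\cL_s$ ($s\ge0$), with generic fibres $\fs_1,\ldots,\fs_s$, and a homomorphism
\begin{equation}\label{arith}
L\longrightarrow\fs_1\oplus\cdots\oplus\fs_s
\end{equation}
whose kernel is finite dimensional and whose image is commensurate with $\cL_1\oplus\cdots\oplus\cL_s$. A subalgebra of finite codimension in an arithmetic algebra is again arithmetic.

If $R$ is an affine domain with fraction field $K$, an {\em $R$-lattice} in a finite-dimensional $K$-space is a finitely generated $R$-submodule which spans it. When $\dim R=1$, any two $R$-lattices are commensurate, since $R/fR$ is finite dimensional for $f\ne0$.

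\begin{lemma}\label{orders}
Let $R$ be an affine algebra, and let $L$ be a Lie algebra over $R$ which is finitely generated as a module, with support of dimension at most one. Suppose that for each prime $\fp$ in the support with $\dim R/\fp=1$, the localization $L_\fp$ is killed by $\fp$ and is semisimple over the residue field. Then $L$ is arithmetic, and the map $L\to\bigoplus_\fp L_\fp$ may be taken for {\rm(\ref{arith})}.
\end{lemma}
\proof There are finitely many such primes. The kernel of the map has finite length, and its image has finite colength in the direct sum of the images of $L$ in the $L_\fp$. These images are lattices. We may thus suppose that $R$ is a one-dimensional domain with fraction field $K$, and that $L$ is a lattice in a semisimple $K$-Lie algebra $\fs$.

Each simple ideal $\fs_i$ of $\fs$ is absolutely simple over its centroid $K_i$, a finite extension of $K$. By the theorems of Tsen and Steinberg, every semisimple group over the function field of a curve over $k$ is quasi-split \cite[II.3 and III.2]{serre}. Hence $\fs_i\cong(\fg_i\ot K_i')^{\Gamma_i}$, where $K_i'/K_i$ is Galois and its group $\Gamma_i$ acts faithfully on $\fg_i$ by diagram automorphisms. Let $k[C_i]$ be the integral closure of $R$ in $K_i'$. Then $\bigoplus_i(\fg_i\ot k[C_i])^{\Gamma_i}$ is an $R$-lattice in $\fs$, so it is commensurate with $L$.\qed

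\bigskip

A Lie algebra is {\em linear} if it embeds, over $k$, in $\mathfrak{gl}_n(\Omega)$ for some $n$ and some field $\Omega\supseteq k$. The next lemma is a direct application of the classical theory of trace rings. We include the proof, since it supplies the varieties in our classification.

\begin{lemma}\label{trace}
Let $\Omega\supseteq k$ be a field, and let $L\subseteq\fg\ot\Omega$ be a finitely generated $k$-subalgebra which spans $\fg\ot\Omega$ over $\Omega$. Let $M$ be the unital $k$-algebra of operators generated by $\ad L$. Let $R\subseteq\Omega$ be the $k$-algebra generated by the traces of elements of $M$, and let $K$ be its fraction field. Then:
\begin{enumerate}
\item[{\rm(a)}] $R$ is affine, $\fs=KL$ is a $K$-form of $\fg$, and $RL$ is an $R$-lattice in $\fs$;
\item[{\rm(b)}] there is a nonzero ideal $\fc$ of $R$ whose elements, viewed as scalar operators, belong to $M$;
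\item[{\rm(c)}] for each nonzero ideal $I$ of $L$, the ideal $\fc I\subseteq I$ is an $R$-lattice in $\fs$.
\end{enumerate}
\end{lemma}
\proof The algebra generated by the traces of words in finitely many matrices is finitely generated \cite{procesi}, so $R$ is affine. Choose an $\Omega$-basis $b_1,\ldots,b_N$ of $\fg\ot\Omega$ inside $L$. Since $\kappa(L,L)\subseteq R$, the determinant $\delta=\det\kappa(b_i,b_j)$ is a nonzero element of $R$, and Cramer's rule gives $L\subseteq\bigoplus_i\delta^{-1}Rb_i$. This proves (a).

By Burnside's theorem, $M$ spans $\End_\Omega(\fg\ot\Omega)$. There is a multilinear polynomial $f(x_1,\ldots,x_{N^2};y_1,\ldots,y_r)$, alternating in the $x_i$, whose values on $N\times N$ matrices are scalar and not all zero \cite{razmyslov}. Left multiplication by a matrix $a$ has trace $N\,\Tr(a)$, so alternation gives
$$N\,\Tr(a)\,f(x_1,\ldots,x_{N^2};y)=\sum_if(x_1,\ldots,ax_i,\ldots,x_{N^2};y).$$
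The $k$-span $\fc$ of the values of $f$ on $M$ is thus a nonzero space of scalars in $M$, stable under $R$. It lies in $R$, because $c=\Tr(c)/N$ for a scalar $c$. This proves (b). Finally, $\fc I\subseteq MI=I$ is an $R$-submodule of $RL$. Its $K$-span is a nonzero ideal of the simple algebra $\fs$, and (c) follows.\qed

\begin{proposition}\label{sandwich}
Let $L$ be a finitely generated linear Lie algebra with no nonzero abelian ideal. Then there are a field $\Omega$, simple Lie algebras $\fg_i$, affine domains $R_i\subseteq\Omega$ with fraction fields $K_i$, and $K_i$-forms $\fs_i\subseteq\fg_i\ot\Omega$ $(1\le i\le s)$, together with an embedding of $L$ such that
$$\Lambda_1'\oplus\cdots\oplus\Lambda_s'\ \subseteq\ L\ \subseteq\ \Lambda_1\oplus\cdots\oplus\Lambda_s,$$
where $\Lambda_i'\subseteq\Lambda_i$ are $R_i$-lattices in $\fs_i$ closed under the bracket. If $\dim R_i\ge2$ for some $i$, then the growth of $L$ is at least quadratic.
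\end{proposition}
\proof Embed $L$ in $\mathfrak{gl}_n(\Omega)$ with $\Omega$ algebraically closed. The radical of $\Omega L$ meets $L$ in a solvable ideal, which must be zero. Thus $L$ embeds in a semisimple algebra $\bigoplus_i\fg_i\ot\Omega$ and spans it. Discard summands until no further one can be removed without losing injectivity. Then $I_i=L\cap(\fg_i\ot\Omega)$ is a nonzero ideal of the $i$th projection $L_i$ of $L$. Apply Lemma \ref{trace} to each $L_i$, and put $\Lambda_i=R_iL_i$ and $\Lambda_i'=\fc_iI_i$.

Suppose that $t_1,t_2\in R_i$ are algebraically independent, and choose nonzero $c\in\fc_i$ and $x\in L_i$. The operators $c,ct_1,ct_2$ are noncommutative polynomials in the adjoint actions of the generators. The linearly independent elements $c^nt_1^at_2^bx$, for $a+b\le n$, are therefore combinations of commutators of length $O(n)$. So $L_i$, and hence $L$, has at least quadratic growth.\qed

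\section{Twisted current algebras on curves}

We keep the conventions of Section 2. The aim of this section is to show that arithmetic Lie algebras are finitely presented and of type $\FP_\infty$. We start with a criterion for a module to be finite dimensional.

\begin{lemma}\label{nil}
Let $\fq$ be a finite-dimensional Lie algebra generated by $e_0,\ldots,e_\ell$, and let $V$ be a finitely generated $\fq$-module on which each $e_i$ acts as a nilpotent operator. Then $V$ is finite dimensional.
\end{lemma}
\proof Let $J\subseteq U(\fq)$ be the annihilator of $V$. The ideal $\gr J$ of the symmetric algebra $S(\fq)$ is stable under the derivations $\ad x$, for $x\in\fq$. In characteristic zero, so is its radical. The intersection of this radical with $\fq$ is thus a Lie ideal containing every $e_i$, so it equals $\fq$. Hence $S(\fq)/\gr J$ is finite dimensional, and so are $U(\fq)/J$ and $V$.\qed

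\bigskip

Let $\sigma$ be a diagram automorphism of $\fg$ of order $r$, and let $\epsilon$ be a primitive $r$th root of unity. Write $\fg_j$ for the $\epsilon^j$-eigenspace of $\sigma$, and put
$$\fl_m(\fg,\sigma)=\bigoplus_{j\ge m}\fg_j\ot t^j\ \subseteq\ \fg\ot k[t]\qquad(m\ge1).$$

\begin{proposition}\label{deep}
For all $m\ge1$ and $q\ge0$, the space $H_q(\fl_m(\fg,\sigma))$ is finite dimensional.
\end{proposition}
\proof Write $\fl_m=\fl_m(\fg,\sigma)$, and choose a triangular decomposition $\fg_0=\fn_0^-\oplus\fh_0\oplus\fn_0^+$. Then $\fn=\fn_0^+\oplus\fl_1$ is the positive part of an affine Kac--Moody algebra \cite[\S8.3]{kac}. It is generated by Chevalley generators $e_0,\ldots,e_\ell$, each of which is an $\fh_0$-weight vector of nonzero weight. By \cite{GL}, the dimension of $H_q(\fn)$ is the number of elements of length $q$ in the affine Weyl group. Lemma \ref{standard}(b), applied to the principal grading, gives a resolution $P_\bullet\to k$ by finitely generated free $U(\fn)$-modules.

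The subalgebra $\fl_m$ is an ideal of $\fn$, with finite-dimensional quotient $\fq$. The complex $U(\fq)\ot_{U(\fn)}P_\bullet$ computes $H_*(\fl_m)$, together with its natural $\fq$-action. Since $U(\fq)$ is Noetherian, $H_q(\fl_m)$ is a finitely generated $\fq$-module.

On the other hand, $H_q(\fl_m)$ is a subquotient of the $\fn$-module $\bigwedge^q\fl_m$. This module has only finitely many $\fh_0$-weights, because they are sums of $q$ weights of $\fg$. Each $e_i$ thus acts nilpotently on it, and Lemma \ref{nil} applies.\qed

\begin{theorem}\label{curves}
Every arithmetic Lie algebra is finitely presented, is of type $\FP_\infty$, and has at most linear growth.
\end{theorem}
\proof By Lemma \ref{standard}(a), we may divide by the kernel of (\ref{arith}). So let $L$ be a subalgebra of $\fs=\bigoplus_i\fs_i$ commensurate with $\cL=\bigoplus_i\cL_i$, where
$$\cL_i=(\fg_i\ot k[C_i])^{\Gamma_i}\quad\mbox{and}\quad\fs_i=(\fg_i\ot k(C_i))^{\Gamma_i}.$$
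Let $D_i$ be the finite set of points added to $C_i$ in its smooth completion. For $n\ge0$, let $F_n\fs$ consist of the elements whose $i$th component has poles of order at most $n$ on $D_i$, for all $i$. Put $F_{-1}\fs=0$, and give $L$ and $\cL$ the induced filtrations. Each $F_n\cL$ is finite dimensional, and hence so is each $F_nL$.

Choose one point $p$ from each $\Gamma_i$-orbit on $D_i$, for every $i$. Its stabilizer acts faithfully on the tangent line at $p$, so it is generated by a single diagram automorphism $\sigma_p$ of $\fg_p=\fg_i$. Taking leading coefficients at these points gives an embedding of graded Lie algebras
\begin{equation}\label{leading}
\bigoplus_{n\ge1}F_n\fs/F_{n-1}\fs\ \hookrightarrow\ \bigoplus_p\fl_1(\fg_p,\sigma_p).
\end{equation}
For large $n$, the Riemann--Roch theorem allows us to prescribe the coefficients of order $n$ on $D_i$ of an element of $\fg_i\ot k[C_i]$ with poles of order at most $n$. Averaging over $\Gamma_i$ shows that $F_n\cL/F_{n-1}\cL$ maps onto the degree $n$ part of the right side of (\ref{leading}). Since $L\cap\cL$ has finite codimension in $\cL$, the same holds for $F_nL/F_{n-1}L$ when $n$ is large.

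Thus, for some $m$, the part of $\gr L$ in degrees at least $m$ is an ideal of finite codimension isomorphic to $\bigoplus_p\fl_m(\fg_p,\sigma_p)$. Its homology is finite dimensional in each degree, by Proposition \ref{deep} and the K\"unneth formula. Parts (b), (a), and (c) of Lemma \ref{standard}, in that order, show that $L$ is finitely presented and of type $\FP_\infty$.

Finally, the generators of $L$ lie in some $F_cL$, so their commutators of length at most $n$ lie in $F_{cn}L$. By (\ref{leading}), this space has dimension $O(n)$.\qed

\bigskip

In particular, for finite-dimensional modules $V$ and $W$ over an arithmetic algebra $L$, all of the spaces $\mathrm{Ext}^n_L(V,W)=H^n(L,V^*\ot W)$ are finite dimensional.

\section{Obstructions in higher dimension}

We now construct homology classes for Lie algebras which depend on at least two parameters. Let $\varphi:A\to B$ be a homomorphism of commutative algebras, and let $D_1,D_2:A\to B$ be derivations along $\varphi$. Letting them act on the second factor of $\fg\ot A$, we put
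\begin{equation}\label{omega}
\omega(u,v)=\kappa(D_1u,D_2v)-\kappa(D_2u,D_1v).
\end{equation}
This is a $2$-cocycle on $\fg\ot A$ with values in the trivial module $B$. Indeed, the form $T(u,v,w)=\kappa([u,v],w)$ is alternating. By the Leibniz rule, the cyclic sum of $\kappa(D_1[u,v],D_2w)$ is the sum of the six terms obtained from $T(u,v,w)$ by applying $D_1$ to one argument and $D_2$ to another, and this sum is symmetric in $D_1$ and $D_2$. The cocycle $\omega$ is a component of the exterior derivative of Kassel's cocycle \cite{kassel}.

Consider the following condition on a Lie algebra $L$.
\begin{enumerate}
\item[$(*)$] There are affine domains $R\subseteq S$ with $\dim R\ge2$, a homomorphism $\pi:L\to\fg\ot S$, and an abelian subalgebra $\fa\subseteq L$, such that $\pi(\fa)=Rx$ for some $x$ with $\kappa(x,x)\ne0$.
\end{enumerate}

\begin{lemma}\label{classes}
Suppose that $L$ satisfies $(*)$. Then there are $2$-cocycles $\omega_1,\omega_2,\ldots$ on $L$ with values in $k$, whose classes are linearly independent, and each of which lies in $\bigwedge^2V_j$ for a subspace $V_j\subseteq L^*$ of dimension at most $2\dim\fg$. Moreover, $H_2(P)$ is infinite dimensional for every subalgebra $P$ of finite codimension in $L$.
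\end{lemma}
\proof Choose algebraically independent $t_1,t_2\in R$, and derivations $D_1,D_2$ of the fraction field of $S$ with $D_it_j=\delta_{ij}$. After inverting an element of $S$, we may suppose that the $D_i$ preserve $S$ and that $\kappa(x,x)$ is a unit. Choose closed points $y_1,y_2,\ldots$ of $\Spec S$ lying over distinct maximal ideals $\fm_1,\fm_2,\ldots$ of $R$, and set
$$\omega_j(u,v)=\omega(\pi u,\pi v)(y_j).$$
This cocycle depends only on the vectors $(D_1\pi u)(y_j)$ and $(D_2\pi u)(y_j)$ in $\fg$, and on the same vectors for $v$. This gives the space $V_j$.

Fix $m$, let $\fm=\fm_1\cap\cdots\cap\fm_m$, and let $\fa'$ be the preimage of $\fm x$ in $\fa$. If $u,v\in\fa'$ map to $ax$ and $bx$, then
$$\omega_j(u,v)=\big(\kappa(x,x)\,(D_1a\,D_2b-D_2a\,D_1b)\big)(y_j)\qquad(j\le m).$$
By the Chinese remainder theorem, the $2m$ functionals $a\mapsto(D_ia)(y_j)$ are linearly independent on $\fm$. If exactly $n$ of the scalars $\lambda_1,\ldots,\lambda_m$ are nonzero, the alternating form $\sum\lambda_j\omega_j$ therefore has rank $2n$ on $\fa'$.

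Let $P$ have codimension $c$ in $L$. The same form has rank at least $2(n-c)$ on $\fa'\cap P$. A coboundary vanishes on every abelian subalgebra, so each linear relation among the classes of $\omega_1,\ldots,\omega_m$ in $H^2(P)$ has at most $c$ nonzero coefficients. The space of relations thus has dimension at most $c$, and $\dim H^2(P)\ge m-c$ for all $m$. The case $c=0$ gives linear independence in $H^2(L)$.\qed

\bigskip

If $L$ is perfect, all these classes die in its universal central extension. The next lemma shows that the obstruction then moves to a higher degree. The chains in its proof are analogous to the systems of higher homotopies used for complete intersections \cite{eisenbud}.

\begin{lemma}\label{central}
Let $Z$ be a central subalgebra of a Lie algebra $E$, and let $n\ge1$. Suppose that $\zeta_1,\zeta_2,\ldots\in E^*$ have linearly independent restrictions to $Z$, and that $(d\zeta_i)^n=0$ in the Chevalley--Eilenberg cochain algebra for all $i$. Then $H_{2j-1}(E)$ is infinite dimensional for some $j\le n$.
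\end{lemma}
\proof Suppose not, and choose $m>\sum_{j=1}^n\dim H_{2j-1}(E)$. Let $Z'\subseteq Z$ be a subspace of dimension $m$ on which $\zeta_1,\ldots,\zeta_m$ are linearly independent. Write $\partial$ for the boundary operator on $\bigwedge E$. Since $Z$ is central, $\partial(z\wedge w)=-z\wedge\partial w$ for all $z\in Z$.

Choose linear maps $h:\bigwedge^qE\to\bigwedge^{q+1}E$ and $o:\bigwedge^qE\to H_q(E)$, such that $\partial h(w)=w$ for each boundary $w$, and $o(w)$ is the class of $w$ for each cycle $w$. For $z\in Z'$, define
$$w_0=1,\qquad w_j=h(z\wedge w_{j-1}),\qquad o_j(z)=o(z\wedge w_{j-1})\in H_{2j-1}(E).$$
Each $o_j$ is a homogeneous polynomial map of degree $j$ on $Z'$. The conditions $o_1(z)=\cdots=o_n(z)=0$ are fewer than $m$ homogeneous equations in $m$ variables. As $k$ is algebraically closed, they have a solution $z\ne0$.

For this $z$, we claim that $\partial w_j=z\wedge w_{j-1}$ for $1\le j\le n$. Indeed, $z\wedge w_0$ is a cycle, and for $j\ge2$, induction gives $\partial(z\wedge w_{j-1})=-z\wedge z\wedge w_{j-2}=0$. The cycle $z\wedge w_{j-1}$ is a boundary because $o_j(z)=0$, and the claim follows.

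Now choose $\zeta=\zeta_i$ with $\zeta(z)\ne0$, and put $\eta=d\zeta$. The contraction of $\eta$ with the central element $z$ is zero, so
$$\langle\eta^j,w_j\rangle=\pm\langle\zeta\wedge\eta^{j-1},\partial w_j\rangle=\pm\langle\zeta\wedge\eta^{j-1},z\wedge w_{j-1}\rangle=\pm\zeta(z)\langle\eta^{j-1},w_{j-1}\rangle.$$
Hence $\langle\eta^n,w_n\rangle=\pm\zeta(z)^n\ne0$, contrary to $\eta^n=0$.\qed

\begin{proposition}\label{nocentral}
If $L$ satisfies $(*)$, then every central extension $E$ of $L$ has infinite-dimensional homology in some degree.
\end{proposition}
\proof Let $Z$ be the kernel of $E\to L$. We may suppose that $s=1+\dim H^2(E)$ is finite. Divide the cocycles $\omega_j$ of Lemma \ref{classes} into disjoint blocks of size $s$. In the $i$th block, some nontrivial linear combination $\eta_i$ pulls back to a coboundary $d\zeta_i$ on $E$. The classes of the $\eta_i$ are linearly independent in $H^2(L)$. It follows that the $\zeta_i$ are linearly independent on $Z$, since a combination which vanishes on $Z$ descends to $L$. Each $\eta_i$ lies in the exterior square of a space of dimension at most $2s\dim\fg$. Thus $(d\zeta_i)^n=0$ for $n=s\dim\fg+1$, and Lemma \ref{central} applies.\qed

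\begin{remark}{\em
For a universal central extension, we have $s=1$. For example, a toroidal Lie algebra in two or more variables has $H_1=H_2=0$, but has infinite-dimensional homology in some odd degree at most $2\dim\fg+1$.
}\end{remark}

\begin{corollary}\label{centre}
A linear Lie algebra of type $\FP_\infty$ has a finite-dimensional centre.
\end{corollary}
\proof Such an algebra $E$ is finitely generated, so it embeds in $\mathfrak{gl}_N(S)$ for an affine domain $S$. The functionals $\zeta$ obtained by evaluating a matrix entry at a closed point separate the elements of $E$. Each is pulled back from $\mathfrak{gl}_N(k)$, so $(d\zeta)^n=0$ when $2n>N^2$. If the centre were infinite dimensional, Lemma \ref{central} would apply.\qed

\section{Classification of finitely presented algebras}

We can now answer the two questions of the introduction. We begin with the twisted current algebras themselves.

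\begin{theorem}\label{current}
Let $\cL=(\fg\ot S)^\Gamma$ be a twisted current algebra, and let $R=S^\Gamma$. The following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] $\cL$ is finitely presented.
\item[{\rm(b)}] $H_1(\cL)$ and $H_2(\cL)$ are finite dimensional.
\item[{\rm(c)}] $\cL$ is of type $\FP_\infty$.
\item[{\rm(d)}] Some central extension of $\cL$ is of type $\FP_\infty$.
\item[{\rm(e)}] For each minimal prime $\fp$ of $R$, the generic fibre $\cL_\fp$ is semisimple (possibly zero) if $\dim R/\fp=1$, and is zero if $\dim R/\fp\ge2$.
\end{enumerate}
\end{theorem}
\proof The support of $\cL$ is the union of the components on which the generic fibre is nonzero. If (e) holds, then $\cL$ is arithmetic by Lemma \ref{orders}, so Theorem \ref{curves} gives (a) and (c). Clearly (a) implies (b), and (c) implies (d). It remains to show that (b) and (d) both fail when (e) fails at a prime $\fp$.

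Suppose that $\dim R/\fp=1$. The reductive algebra $\cL_\fp$ is then not perfect. The $R$-module $H_1(\cL)=\cL/[\cL,\cL]$ has nonzero localization at $\fp$, so it is infinite dimensional. The first homology of any extension of $\cL$ maps onto it.

Suppose instead that $\dim R/\fp\ge2$ and $\cL_\fp\ne0$. As $\kappa$ is nondegenerate on $\cL_\fp$, there is an $x\in\cL$ with $\kappa(x,x)\notin\fp$. Let $\fq$ be a prime of $S$ over $\fp$. The map $\cL\to\fg\ot S/\fq$, the subring $R/\fp\subseteq S/\fq$, and the abelian subalgebra $Rx$ show that $\cL$ satisfies $(*)$. Now apply Lemma \ref{classes} and Proposition \ref{nocentral}.\qed

\bigskip

If $S$ is a domain on which $\Gamma$ acts faithfully, the generic fibre is a form of $\fg$, and (e) says simply that $\dim S\le1$. We turn to the converse, which is our main result.

\begin{theorem}\label{main}
Let $L$ be a finitely generated linear Lie algebra with no nonzero abelian ideal. The following are equivalent.
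\begin{enumerate}
\item[{\rm(a)}] $L$ is finitely presented.
\item[{\rm(b)}] $H_2(L)$ is finite dimensional.
\item[{\rm(c)}] $L$ is of type $\FP_\infty$.
\item[{\rm(d)}] Some central extension of $L$ is of type $\FP_\infty$.
\item[{\rm(e)}] $L$ has at most linear growth.
\item[{\rm(f)}] $L$ is commensurable with a finite (possibly empty) direct sum of standard twisted current algebras $(\fg_i\ot k[C_i])^{\Gamma_i}$.
\end{enumerate}
\end{theorem}
\proof We use the notation of Proposition \ref{sandwich}, and show that each condition holds precisely when $\dim R_i\le1$ for all $i$.

Suppose first that $\dim R_i\le1$ for all $i$. Then each $\Lambda_i/\Lambda_i'$ is finite dimensional, so $L$ has finite codimension in $\bigoplus\Lambda_i$. The latter is arithmetic by Lemma \ref{orders}, applied over $\prod R_i$. Hence $L$ is arithmetic, and (a)--(e) follow from Theorem \ref{curves}. The sum of those $\Lambda_i'$ with $\dim R_i=1$ is a subalgebra of finite codimension in $L$. By Lemma \ref{orders}, it is commensurate with a direct sum of standard algebras inside the sum of the corresponding $\fs_i$. The intersection is a subalgebra of finite codimension in both, which proves (f).

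Now suppose that $\dim R_i\ge2$ for some $i$. Then (e) fails by Proposition \ref{sandwich}. As $L$ is finitely generated, its $i$th projection lies in $\fg_i\ot S$ for some affine domain $S$ with $R_i\subseteq S\subseteq\Omega$. The lattice $\Lambda_i'$ contains an element $x$ with $\kappa(x,x)\ne0$, and $R_ix$ is an abelian subalgebra of $L$. So $L$ satisfies $(*)$. By Proposition \ref{nocentral}, conditions (c) and (d) fail. By Lemma \ref{classes}, every subalgebra of finite codimension in $L$ has infinite-dimensional second homology. This excludes (a) and (b). It also excludes (f), since a subalgebra of finite codimension in a sum of standard algebras is arithmetic, and so is finitely presented by Theorem \ref{curves}.\qed

\bigskip

Evaluation at a variable point gives a twisted current algebra infinitely many simple quotients of the same dimension. Conversely, any such family of quotients leads back to a twisted current algebra, with no assumption of linearity.

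\begin{corollary}\label{families}
Let $L$ be a finitely generated Lie algebra having infinitely many ideals $I$ with $L/I\cong\fg$. Then $L$ has a quotient which is commensurable with a standard twisted current algebra $(\fg\ot k[C])^\Gamma$. This quotient is finitely presented and of type $\FP_\infty$.
\end{corollary}
\proof The surjective homomorphisms $\phi:L\to\fg$ form a quasi-affine variety $X$. Each makes $\fg$ into a simple $L$-module with kernel $\ker\phi$, and this module is determined up to isomorphism by the traces of the elements of $U(L)$. These traces are regular functions on $X$, and they generate a finitely generated algebra \cite{procesi}. As there are infinitely many kernels, one of them takes infinitely many values. It is therefore nonconstant on some irreducible affine curve $Y\subseteq X$.

Let $L'$ be the image of the tautological homomorphism $L\to\fg\ot k[Y]$. It spans $\fg\ot k(Y)$, and its trace ring $R\subseteq k[Y]$ has dimension one. By Lemma \ref{trace}, $L'$ lies between two $R$-lattices in a form of $\fg$. The result follows from Lemma \ref{orders} and Theorem \ref{curves}.\qed

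\begin{remark}{\em
The hypothesis on abelian ideals in Theorem \ref{main} cannot be dropped. Let $L=k^2\ltimes k[t]$, where the two basis elements of the abelian algebra $k^2$ act on the abelian ideal $k[t]$ as multiplication by $t$ and $t^2$. Then $L$ embeds in $\mathfrak{gl}_2(k(t))$. Since $k[t_1,t_2]$ is finite over $k[t_1+t_2,\,t_1^2+t_2^2]$, the $k^2$-module $\bigwedge^2k[t]$ is finitely generated, so $L$ is finitely presented by \cite{BG}. However, $H_3(L)$ contains the coinvariants of $\bigwedge^3k[t]$, and these are infinite dimensional, being the quotient of a free module over the symmetric polynomials in three variables by two equations of positive degree.
}\end{remark}

We do not know whether every linear Lie algebra of type $\FP_\infty$ is arithmetic. Corollary \ref{centre} is one piece of evidence that it is. Our last result confirms this for untwisted current algebras, with no restriction on either tensor factor.

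\begin{theorem}\label{arbitrary}
Let $\fa$ be a nonzero finite-dimensional Lie algebra, and let $A$ be an affine algebra with $\dim A\ge1$. The following are equivalent.
\begin{enumerate}
\item[{\rm(a)}] $\fa\ot A$ is of type $\FP_\infty$.
\item[{\rm(b)}] Every $H_n(\fa\ot A)$ is finite dimensional.
\item[{\rm(c)}] $\fa$ is semisimple, $\dim A=1$, and the nilradical of $A$ is finite dimensional.
\end{enumerate}
\end{theorem}
\proof If (c) holds, then $\fa\ot A$ is arithmetic by Lemma \ref{orders}, so (a) holds by Theorem \ref{curves}. Clearly (a) implies (b). Assume (b). Since $H_1(\fa\ot A)=(\fa/[\fa,\fa])\ot A$, the algebra $\fa$ is perfect. Let $\fp$ be a minimal prime of $A$ with $\dim A/\fp\ge1$, and let $K$ be its residue field. Choose $t\in A$ whose image in $K$ is transcendental over $k$, and a derivation $D:A\to K$ with $Dt=1$.

Suppose that $\fa$ has a nonzero abelian ideal $\fz$. Let $x_1,\ldots,x_N$ be a basis of $\fa$, with dual basis $\xi_1,\ldots,\xi_N$, chosen so that $x_1,\ldots,x_e$ is a basis of $\fz$. Regard the $\xi_i$ as $K$-valued $1$-cochains on $\fa\ot A$, and put $\xi_i'=\xi_i\circ(1\ot D)$. Each $d\xi_i$ is a linear combination of products $\xi_j\wedge\xi_l$, and each $d\xi_i'$ is a linear combination of products $\xi_j\wedge\xi_l'$. Therefore
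$$\Theta=\xi_1\wedge\cdots\wedge\xi_N\wedge\xi_1'\wedge\cdots\wedge\xi_e'$$
is a cocycle with values in the trivial module $K$. For $n\ge1$, the subspace $(\fa\ot1)\oplus(\fz\ot t^n)$ is a subalgebra. It is unimodular, because $\fa$ is perfect and $\fz\ot t^n$ is an abelian ideal in it. Its top exterior power is thus spanned by a cycle,
$$w_n=(x_1\ot1)\wedge\cdots\wedge(x_N\ot1)\wedge(x_1\ot t^n)\wedge\cdots\wedge(x_e\ot t^n).$$
The values $\Theta(w_n)=(nt^{n-1})^e$ are linearly independent over $k$. So $H_{N+e}(\fa\ot A)$ is infinite dimensional, a contradiction. Hence $\fa$ is semisimple.

Suppose next that $\dim A/\fp\ge2$, or that $A_\fp$ is not a field. In characteristic zero, the space of derivations $A\to K$ then has dimension at least two over $K$. So there are a derivation $D_2$ and an element $b\in A$ with $D_2t=0$ and $D_2b\ne0$. Choose a simple summand $\fg$ of $\fa$ and an element $x\in\fg$ with $\kappa(x,x)=1$. Take $D_1=D$ in (\ref{omega}), and extend $\omega$ by zero on the other summands. Its values on the cycles $(x\ot t^n)\wedge(x\ot b)$ are $nt^{n-1}D_2b$, which are linearly independent over $k$. This again contradicts (b).

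Thus every component of $\Spec A$ of positive dimension is a generically reduced curve. The nilradical of $A$ is then supported at finitely many points, and (c) follows.\qed

\begin{thebibliography}{99}

\bibitem{BDMN} B.~D.~Boe, C.~M.~Drupieski, T.~R.~Macedo, and D.~K.~Nakano, Extensions for generalized current algebras, arXiv:1511.00024.

\bibitem{BS} A.~Borel and J.-P.~Serre, Cohomologie d'immeubles et de groupes $S$-arithm\'etiques, {\em Topology} {\bf 15} (1976), 211--232.

\bibitem{BG} R.~M.~Bryant and J.~R.~J.~Groves, Finite presentation of abelian-by-finite-dimensional Lie algebras, {\em J.\ London Math.\ Soc.} (2) {\bf 60} (1999), 45--57.

\bibitem{BKW} K.-U.~Bux, R.~K\"ohl, and S.~Witzel, Higher finiteness properties of reductive arithmetic groups in positive characteristic: the Rank Theorem, {\em Ann.\ of Math.} {\bf 177} (2013), 311--366.

\bibitem{BI} L.~Buzaglo and C.~Ingalls, Lie subalgebras of vector fields on curves, arXiv:2606.21748.

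\bibitem{davies} B.~Davies, Onsager's algebra and the Dolan--Grady condition in the non-self-dual case, {\em J.\ Math.\ Phys.} {\bf 32} (1991), 2945--2950.

\bibitem{eisenbud} D.~Eisenbud, Homological algebra on a complete intersection, with an application to group representations, {\em Trans.\ Amer.\ Math.\ Soc.} {\bf 260} (1980), 35--64.

\bibitem{FKK} B.~Feigin, A.~Kanel-Belov, and A.~Khoroshkin, On Noetherianity of tensor modules and homology of subalgebras of vector fields, arXiv:2211.08510.

\bibitem{GL} H.~Garland and J.~Lepowsky, Lie algebra homology and the Macdonald--Kac formulas, {\em Invent.\ Math.} {\bf 34} (1976), 37--76.

\bibitem{GK} J.~R.~J.~Groves and D.~H.~Kochloukova, Nilpotent-by-abelian Lie algebras of type $\FP_m$, {\em Math.\ Proc.\ Cambridge Philos.\ Soc.} {\bf 148} (2010), 429--437.

\bibitem{HT} B.~Hartwig and P.~Terwilliger, The tetrahedron algebra, the Onsager algebra, and the $\mathfrak{sl}_2$ loop algebra, {\em J.\ Algebra} {\bf 308} (2007), 840--863.

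\bibitem{kac} V.~G.~Kac, {\em Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem{kassel} C.~Kassel, K\"ahler differentials and coverings of complex simple Lie algebras extended over a commutative algebra, {\em J.\ Pure Appl.\ Algebra} {\bf 34} (1984), 265--275.

\bibitem{KN} I.~M.~Krichever and S.~P.~Novikov, Algebras of Virasoro type, Riemann surfaces and structures of the theory of solitons, {\em Funct.\ Anal.\ Appl.} {\bf 21} (1987), 126--142.

\bibitem{lau} M.~Lau, Representations of twisted current algebras, {\em J.\ Pure Appl.\ Algebra} {\bf 218} (2014), 2149--2163.

\bibitem{LP} M.~Lau and A.~Pianzola, Maximal ideals and representations of twisted forms of algebras, {\em Algebra Number Theory} {\bf 7} (2013), 431--448.

\bibitem{LM} S.~Lombardo and A.~V.~Mikhailov, Reduction groups and automorphic Lie algebras, {\em Comm.\ Math.\ Phys.} {\bf 258} (2005), 179--202.

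\bibitem{NSS} E.~Neher, A.~Savage, and P.~Senesi, Irreducible finite-dimensional representations of equivariant map algebras, {\em Trans.\ Amer.\ Math.\ Soc.} {\bf 364} (2012), 2619--2646.

\bibitem{pink} R.~Pink, Compact subgroups of linear algebraic groups, {\em J.\ Algebra} {\bf 206} (1998), 438--504.

\bibitem{procesi} C.~Procesi, The invariant theory of $n\times n$ matrices, {\em Adv.\ Math.} {\bf 19} (1976), 306--381.

\bibitem{razmyslov} Yu.~P.~Razmyslov, {\em Identities of algebras and their representations}, Transl.\ Math.\ Monogr.\ 138, American Mathematical Society, 1994.

\bibitem{serre} J.-P.~Serre, {\em Galois cohomology}, Springer, 1997.

\bibitem{ST} S.~J.~Sierra and J.~Timmins, On coherence of enveloping algebras of infinite-dimensional Lie algebras, arXiv:2611.27824.

\bibitem{vinberg} E.~B.~Vinberg, Rings of definition of dense subgroups of semisimple linear groups, {\em Math.\ USSR Izv.} {\bf 5} (1971), 45--55.

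\end{thebibliography}

\end{document}
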